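\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\caC}{\mathcal C}
\newcommand{\caS}{\mathcal S}
\newcommand{\caH}{\mathcal H}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Quantization of the Hall conductance from the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bachmann, Bols, De Roeck and Fraas that the Hall conductance of an interacting lattice system on the torus is quantized if the gap stays open for all fluxes. The Bianchi identity expresses the gradient of the adiabatic curvature through curvatures between perturbations that are far apart, and these are small by the Lieb-Robinson bound. The proof needs neither the quasi-adiabatic evolution nor the decay of three-point functions. The error is exponentially small in the size of the system.
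\end{abstract}

\maketitle

\section{Setup and Results}

\subsection{Preamble}
The Hall conductance of a gapped many-body system on a torus is the curvature of its ground state bundle over the torus of fluxes. Its average over the fluxes is a Chern number, as shown by Avron and Seiler \cite{AS} and by Niu, Thouless and Wu \cite{NTW}. Quantization therefore follows once the curvature is known to be nearly constant. Niu and Thouless \cite{NT} argued that locality should make it so.

Hastings and Michalakis \cite{HM} proved quantization without averaging, from a gap at a single value of the fluxes. Bachmann, Bols, De Roeck and Fraas \cite{BBDF} found a shorter proof under the assumption of a gap for all fluxes, and it is their theorem that we reprove. They approximate the curvature by the expectation of a local observable, and then compare the ground states of two families of Hamiltonians by means of the quasi-adiabatic evolution. Operators of the same quasi-adiabatic type underlie the many-body index of \cite{Index} and the infinite-volume results of \cite{KS,Drouot}. A version with Gaussian filters gives exponentially small errors \cite{BDFW}.

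The work closest to ours is that of Watanabe \cite{Watanabe}; see also Koma \cite{Koma}. Watanabe moves the flux by a gauge transformation and differentiates the Kubo formula. This produces three-point functions with resolvents between the operators, in two different orderings, whose decay requires a separate analysis \cite[Eqs.~(7), (8) and Appendix~B]{Watanabe}.

The point of this note is that the three-point functions need not be analysed. We also move the flux, but then apply the Bianchi identity, which leaves only derivatives of curvatures between \emph{two} distant perturbations. Such a curvature is exponentially small, and Taylor's formula passes this on to its derivative. To our knowledge this reduction, Equation~\eqref{eq:key} below, is new. The other ingredients are not, and they are credited where they appear. Beyond finite-dimensional perturbation theory, we use without proof only the Lieb-Robinson bound and the integrality of the Chern number.

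\subsection{Quantum lattice systems}
Let $\Gamma=(\bbZ/L\bbZ)^2$, with $L$ even, be equipped with the graph distance. For a coordinate $x_j\in\bbZ/L\bbZ$, we write $|x_j|$ for its distance to $0$. Every site carries a finite-dimensional Hilbert space $\caH_x$, and operators act on $\bigotimes_x\caH_x$. Fix $R\geq1$ and $J>0$, and let $L\geq 16R$. By a \emph{local Hamiltonian} we mean a sum
\[
H=\sum_{Y\subset\Gamma:\ \diam Y\leq R}\Phi(Y),\qquad \Phi(Y)=\Phi(Y)^*\text{ supported in }Y,\qquad\norm{\Phi(Y)}\leq J.
\]
We say that $H$ \emph{has gap $\gamma$} if its lowest eigenvalue is simple and lies at least $\gamma$ below the next one.

The charge $Q_x$ is a self-adjoint operator on $\caH_x$ with integer spectrum and $\norm{Q_x}\leq J$. Set $Q_X=\sum_{x\in X}Q_x$. The Hamiltonian of the system is local and conserves charge:
\begin{equation}\label{eq:conservation}
[Q_X,\Phi(Y)]=0\qquad\text{if }Y\subset X.
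\end{equation}
The positive constants $C,c$ may change from line to line. Unless we say otherwise, they depend only on $R$, $J$ and the gap, and never on $L$ or on the fluxes.

\smallskip\noindent\textbf{Remark.} Lattice fermions with even $\Phi(Y)$ and $Q_x$ are covered as well. All observables below are then even, and the Lieb-Robinson bound holds for them \cite{NSY}.

\subsection{Hamiltonians with fluxes}
Let $Q_1$ and $Q_2$ be the charges of the half-tori
\[
X_1=\{0\leq x_2\leq L/2\},\qquad X_2=\{0\leq x_1\leq L/2\}.
\]
A set $Y$ of diameter at most $R$ that meets both $X_1$ and its complement straddles one of the two boundary lines of $X_1$. It is contained either in $\{|x_2|\leq R\}$ or in $\{|x_2|\geq L/2-R\}$, and we write $Y\in\caC_1^-$ or $Y\in\caC_1^+$ accordingly. The collections $\caC_2^\pm$ are defined in the same way from $X_2$ and $x_1$. Each of these four collections has at most $CL$ members.

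The twisted interaction terms are
\[
\Phi(Y;\alpha,\beta)=\e^{\iu(\alpha Q_1+\beta Q_2)}\,\Phi(Y)\,\e^{-\iu(\alpha Q_1+\beta Q_2)}.
\]
Only the charges in $Y$ contribute to this conjugation. Hence $\Phi(Y;\alpha,\beta)$ is supported in $Y$, has the norm of $\Phi(Y)$, and has derivatives up to third order bounded by $C$. It is $2\pi$-periodic in both angles. By \eqref{eq:conservation} and $[Q_1,Q_2]=0$, it does not depend on $\alpha$ unless $Y\in\caC_1^-\cup\caC_1^+$.

For $\phi\in\bbT^2=(\bbR/2\pi\bbZ)^2$, the twist Hamiltonian of \cite{BBDF} is
\[
\tilde H(\phi)=\sum_Y\Phi\big(Y;\ \phi_1\mathbf 1_{\caC_1^-}(Y),\ \phi_2\mathbf 1_{\caC_2^-}(Y)\big).
\]

\begin{assumption}\label{ass:gap}
There is $\gamma>0$ such that $\tilde H(\phi)$ has gap $\gamma$ for all $\phi\in\bbT^2$ and all $L$.
\end{assumption}

\subsection{Results}
Let $\tilde P(\phi)$ be the ground state projection of $\tilde H(\phi)$. The Hall adiabatic curvature is
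\[
\kappa(\phi)=\iu\Tr\big(\tilde P(\phi)\,[\partial_{\phi_1}\tilde P(\phi),\partial_{\phi_2}\tilde P(\phi)]\big).
\]
Our main estimate is local in the fluxes.

\begin{prop}\label{prop:gradient}
If $\tilde H(\phi)$ has gap $\gamma$ at a point $\phi$, then $|\nabla\kappa(\phi)|\leq C\e^{-cL}$.
\end{prop}

For a smooth family of orthogonal projections over $\bbT^2$, the Chern number $n=\frac1{2\pi}\int_{\bbT^2}\kappa$ is an integer \cite{Simon,AS}. The mean of $\kappa$ is thus $n/2\pi$. Under Assumption~\ref{ass:gap}, the proposition applies at every point, so $\kappa$ differs from its mean by at most $C\e^{-cL}$. This gives the main theorem.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:gap}, there is an integer $n$, independent of $\phi$, such that
\[
\sup_{\phi\in\bbT^2}|2\pi\kappa(\phi)-n|\leq C\e^{-cL}.
\]
In particular, for large $L$ the integer closest to $2\pi\kappa(\phi)$ is the same for all $\phi$.
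\end{thm}

This is the main theorem of \cite{BBDF}, with an exponential error in place of $C(N)L^{-N}$. The statement in the arXiv version of that paper places $\kappa$ near $2\pi\bbZ$. It should be read as a statement about $4\pi^2\kappa$, since the flux torus has area $4\pi^2$.

The integer $n$ may depend on $L$. To compare different sizes, identify $\Gamma$ with $(-L/2,L/2]^2\cap\bbZ^2$ and let $\caH_x$ and $Q_x$ be independent of $L$. Write $\omega_L=\Tr(\tilde P(0)\,\cdot\,)$. We then also recover the second theorem of \cite{BBDF}, in which the convergence of the interaction is implicit.

\begin{thm}\label{thm:limit}
In addition to Assumption~\ref{ass:gap}, suppose that $\Phi(Y)$ and $\omega_L(O)$ converge as $L\to\infty$, for every finite $Y\subset\bbZ^2$ and every observable $O$ of finite support. Then $\lim_{L\to\infty}2\pi\kappa(0)$ exists and is an integer.
\end{thm}

\subsection{The role of Assumption \ref{ass:gap}}
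The gap for all fluxes serves only to define the Chern number and to integrate Proposition~\ref{prop:gradient} over $\bbT^2$. It follows from the gap at $\phi=0$ whenever that gap is stable under small local perturbations, because a gauge transformation spreads the twist into terms of size $C/L$; see \cite{BBDF}. The proofs in \cite{HM,Index} do without this assumption, and the argument below does not recover that stronger result.

\section{Preliminaries}

\subsection{The Lieb-Robinson bound}
We use the following standard estimate \cite{LR,NS}. There are $C,v>0$, depending only on $R$ and $J$, such that for every local Hamiltonian $H$ and all $V,W$ supported in $Z,Z'$ respectively,
\begin{equation}\label{eq:LR}
\norm{[\tau_t(V),W]}\leq C\norm V\norm W\,|Z|\,\e^{v|t|-\dist(Z,Z')},\qquad t\in\bbR,
\end{equation}
where $\tau_t(V)=\e^{\iu tH}V\e^{-\iu tH}$.

\subsection{Curvature between distant perturbations}
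Let $H(\lambda)$ be a smooth family of Hamiltonians with a simple lowest eigenvalue, and let $P(\lambda)$ be the ground state projection. With $\partial_\mu=\partial/\partial\lambda_\mu$, the curvature has the components
\[
F_{\mu\nu}=-F_{\nu\mu}=\iu\Tr\big(P[\partial_\mu P,\partial_\nu P]\big).
\]
It satisfies the \emph{Bianchi identity}
\begin{equation}\label{eq:Bianchi}
\partial_\rho F_{\mu\nu}+\partial_\mu F_{\nu\rho}+\partial_\nu F_{\rho\mu}=0.
\end{equation}
Indeed, the terms with second derivatives of $P$ cancel in pairs. The others are traces of products of three first derivatives. They vanish because each first derivative maps the range of $P$ to its kernel and the kernel to the range.

At a given $\lambda$, let $\psi_0,\psi_1,\dots$ be an orthonormal eigenbasis of $H$ with eigenvalues $E_0<E_1\leq\dots$. Put $\Delta_k=E_k-E_0$ and $V_{kl}=\langle\psi_k,V\psi_l\rangle$. Differentiating $[H,P]=0$ gives $(\partial_\mu P)_{k0}=-(\partial_\mu H)_{k0}/\Delta_k$ for $k\geq1$, and hence the Kubo formula
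\begin{equation}\label{eq:Kubo}
F_{\mu\nu}=f(\partial_\mu H,\partial_\nu H),\qquad f(V,W):=\iu\sum_{k\geq1}\frac{V_{0k}W_{k0}-W_{0k}V_{k0}}{\Delta_k^2}.
\end{equation}

The decay of such two-point functions is known \cite{Koma,Watanabe}. We include a proof, which is a variant of the Gaussian smearing used for exponential clustering in \cite{HK,NS}.

\begin{lemma}\label{lem:decay}
Let $H$ be a local Hamiltonian with gap $g$, and let $V,W$ be supported in sets $Z,Z'$ at distance $d$. Then $|f(V,W)|\leq C\norm V\norm W\,|Z|\,\e^{-cd}$.
\end{lemma}

\begin{proof}
Take $\norm V=\norm W=1$. Let $p_s(t)=(4\pi s)^{-1/2}\e^{-t^2/4s}$ be the heat kernel, and set
\begin{equation}\label{eq:heat}
h(s):=\int_\bbR p_s(t)\Tr\big(P[\tau_t(V),W]\big)\dd t=\sum_{k\geq1}\e^{-s\Delta_k^2}\,(V_{0k}W_{k0}-W_{0k}V_{k0}).
\end{equation}
The second expression shows that $f(V,W)=\iu\int_0^\infty h(s)\dd s$ and, by the Cauchy-Schwarz inequality, that $|h(s)|\leq2\e^{-g^2s}$. The first one, together with \eqref{eq:LR} and $\int p_s(t)\e^{v|t|}\dd t\leq2\e^{v^2s}$, shows that $|h(s)|\leq C|Z|\e^{v^2s-d}$. Using the latter bound for $s\leq d/(2v^2)$ and the former for larger $s$, we obtain
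\[
|f(V,W)|\leq C|Z|\,v^{-2}\e^{-d/2}+2g^{-2}\e^{-g^2d/(2v^2)}.\qedhere
\]
\end{proof}

A function that is exponentially small, and whose second derivative is polynomially bounded, has an exponentially small first derivative. This is the idea of Landau's interpolation inequality, and it applies to the curvature.

\begin{lemma}\label{lem:derivative}
Let $H(\lambda)$ be a smooth family of local Hamiltonians whose partial derivatives of orders $1,2,3$ have norm at most $C_0L$. Suppose that $H(\lambda^0)$ has gap $\gamma$, and that for every $\lambda$ the supports of $\partial_\mu H$ and $\partial_\nu H$ are at distance at least $L/8$. Then, for every $\rho$,
\[
|\partial_\rho F_{\mu\nu}(\lambda^0)|\leq C\e^{-cL},
\]
where $C$ may also depend on $C_0$.
\end{lemma}

\begin{proof}
Consider the segment $\lambda=\lambda^0+\eta e_\rho$ with $0\leq\eta\leq\eta_0:=\gamma/(4C_0L)$, where $e_\rho$ is the coordinate vector. Let $u(\eta)=F_{\mu\nu}(\lambda)$. On this segment $\norm{H(\lambda)-H(\lambda^0)}\leq\gamma/4$, so $H(\lambda)$ has gap $\gamma/2$. By \eqref{eq:Kubo} and Lemma~\ref{lem:decay}, there is $a>0$ such that
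\[
|u(\eta)|\leq C\e^{-2aL}.
\]

Moreover, $P(\lambda)=\frac1{2\pi\iu}\oint(z-H(\lambda))^{-1}\dd z$, where the contour is the circle of radius $\gamma/2$ around $E_0(\lambda^0)$. The resolvent is bounded by $4/\gamma$ on this circle. Differentiating under the integral, we see that a derivative of $P$ of order $m\leq3$ has norm at most $CL^m$. Its rank is at most $8$, by the Leibniz rule for $P=|\psi_0\rangle\langle\psi_0|$, so the trace costs only a constant. Thus $|u''(\eta)|\leq CL^4$. Taylor's formula with $\eta=\eta_0\e^{-aL}$ now gives
\[
|u'(0)|\leq\frac{|u(\eta)|+|u(0)|}{\eta}+\frac\eta2\sup|u''|\leq C(L+L^3)\,\e^{-aL}.\qedhere
\]
\end{proof}

\section{Proofs}

The curvature $\kappa$ couples two perturbations, supported along a horizontal line and a vertical line. We give the horizontal line the label $1$ and add a parallel line $2$ on the opposite side of the torus. We divide the vertical line into a half $3$, which crosses line $1$, and a half $4$, which crosses line $2$. Each of these four pieces receives its own twist angle. The pairs $(1,2)$, $(2,3)$ and $(1,4)$ are then far apart.

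At the original fluxes, $\kappa=F_{13}+F_{14}$. By gauge covariance, $\phi_1$ can be increased by twisting across line $2$ instead of line $1$. Therefore
\begin{equation}\label{eq:key}
\partial_{\phi_1}\kappa=\partial_2F_{13}+\partial_2F_{14}=\partial_1F_{23}+\partial_3F_{12}+\partial_2F_{14},
\end{equation}
where the second equality is the Bianchi identity. The one large component, $F_{13}$, has disappeared, and Lemma~\ref{lem:derivative} applies to each remaining term. The details are in Section~\ref{sec:details}.

\subsection{The fractional case}
As in \cite{HM,BBDF}, one may let $\tilde P(\phi)$ project on the $q$ lowest eigenvalues, with $q$ fixed, provided they are separated by $\gamma$ from the rest of the spectrum. They need not coincide. The proof of \eqref{eq:Bianchi} is unchanged, and the two lemmas need only the following modifications.

In \eqref{eq:Kubo} and \eqref{eq:heat}, the sums run over pairs consisting of one eigenvector in the range of $P$ and one in its kernel. Pairs within the range drop out of \eqref{eq:heat}, since together they form the trace of a commutator. The bounds on $h$ and on the ranks acquire a factor $q$. The contour becomes the boundary of the $\gamma/2$-neighbourhood of the $q$ eigenvalues, whose length is at most $q\pi\gamma$.

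Proposition~\ref{prop:gradient} and Theorem~\ref{thm:main} then hold as stated, with $C$ depending on $q$. The conductance $\kappa/q$ of the mixed state $\tilde P/q$ is thus exponentially close to $n/(2\pi q)$.

\subsection{The proofs in detail}\label{sec:details}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
Exchanging the two coordinates exchanges $\phi_1$ with $\phi_2$ and changes the sign of $\kappa$, so it suffices to bound $\partial_{\phi_1}\kappa$. Set
\[
\caS_1=\caC_1^-,\qquad\caS_2=\caC_1^+,\qquad\caS_3=\big\{Y\in\caC_2^-:\ Y\text{ meets }\{|x_2|\leq L/4\}\big\},\qquad\caS_4=\caC_2^-\setminus\caS_3,
\]
and define, for $\lambda\in\bbR^4$, the local Hamiltonian
\[
H(\lambda)=\sum_Y\Phi\big(Y;\ \lambda_1\mathbf 1_{\caS_1}(Y)-\lambda_2\mathbf 1_{\caS_2}(Y),\ \lambda_3\mathbf 1_{\caS_3}(Y)+\lambda_4\mathbf 1_{\caS_4}(Y)\big).
\]
At $\lambda^0=(\phi_1,0,\phi_2,\phi_2)$ it equals $\tilde H(\phi)$, which has gap $\gamma$. Its ground state projection $P(\lambda)$ is therefore smooth near $\lambda^0$.

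Conjugation by $\e^{\iu\lambda_2Q_1}$ adds $\lambda_2$ to the first angle of every term. This removes the twist on $\caS_2$, adds it on $\caS_1$, and has no effect on the other terms. Hence
\[
\e^{\iu\lambda_2Q_1}\,H(\lambda_1,\lambda_2,\theta,\theta)\,\e^{-\iu\lambda_2Q_1}=\tilde H(\lambda_1+\lambda_2,\theta).
\]
The unitary does not depend on $\lambda_1$ or $\theta$. At fixed $\lambda_2$, the two families thus have the same curvature in the variables $(\lambda_1,\theta)$. Since $\partial_\theta=\partial_3+\partial_4$, this reads
\[
(F_{13}+F_{14})(\lambda_1,\lambda_2,\theta,\theta)=\kappa(\lambda_1+\lambda_2,\theta).
\]
Differentiating in $\lambda_2$ at $\lambda^0$ gives the first equality in \eqref{eq:key}. The second is \eqref{eq:Bianchi} with $(\rho,\mu,\nu)=(2,1,3)$.

It remains to check the hypotheses of Lemma~\ref{lem:derivative}. At most $CL$ terms of $H(\lambda)$ depend on $\lambda$, so its derivatives of orders $1,2,3$ are bounded by $CL$. For $\mu=1,2,3,4$, the operator $\partial_\mu H$ is supported in the union of the sets in $\caS_\mu$, which lies in
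\[
\{|x_2|\leq R\},\qquad\{|x_2|\geq L/2-R\},\qquad\{|x_2|\leq L/4+R\},\qquad\{|x_2|>L/4\},
\]
respectively. For each of the pairs $(2,3)$, $(1,2)$ and $(1,4)$, the supports are at distance at least $L/4-2R\geq L/8$. So each of the three terms on the right of \eqref{eq:key} is at most $C\e^{-cL}$ in absolute value.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Theorem~\ref{thm:main}, it is enough to show that $\kappa(0)$ converges. By \eqref{eq:Kubo},
\[
\kappa(0)=\sum_{Y\in\caC_1^-}\ \sum_{Y'\in\caC_2^-}f(V_Y,W_{Y'}),\qquad V_Y=\iu[Q_1,\Phi(Y)],\quad W_{Y'}=\iu[Q_2,\Phi(Y')].
\]
The sets $Y$ and $Y'$ lie within distance $R$ of the two coordinate axes, so that
\[
\dist(Y,Y')\geq\dist(Y,0)+\dist(Y',0)-4R.
\]
By Lemma~\ref{lem:decay}, the sum has a summable majorant independent of $L$, and we may fix $Y$ and $Y'$. Recall that $f=\iu\int_0^\infty h$, with $h$ as in \eqref{eq:heat} and $|h(s)|\leq C\e^{-\gamma^2s}$. By dominated convergence, first in $t$ and then in $s$, it suffices to show that $\omega_L([\tau_t(V_Y),W_{Y'}])$ converges for each fixed $t$.

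Let $B_r=[-r,r]^2\cap\bbZ^2$ contain $Y\cup Y'$, and let $\tau^r$ be the dynamics generated by the terms of $H$ supported in $B_r$. At most $Cr$ terms meet both $B_r$ and its complement. Duhamel's formula and \eqref{eq:LR} therefore give
\[
\norm{\tau_t(V_Y)-\tau_t^r(V_Y)}\leq C_Y\,r\,|t|\,\e^{v|t|-r},
\]
uniformly in $L>2(r+R)$, with $C_Y$ depending on $Y$. For fixed $r$, the observable $[\tau^r_t(V_Y),W_{Y'}]$ converges as $L\to\infty$ in the finite-dimensional algebra of $B_r$, and so does the state $\omega_L$. Since $r$ can be taken arbitrarily large, $\omega_L([\tau_t(V_Y),W_{Y'}])$ is a Cauchy sequence.
\end{proof}

\noindent\textbf{Remark.} Resolving the Berry curvature in space and exploiting that it is closed is also the starting point of the construction of higher Berry curvatures by Kapustin and Spodyneiko \cite{KSp}. That construction draws on the decay of three-point functions from \cite{Watanabe}, whereas here closedness is used to avoid them.

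\end{document}
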